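\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}\def\cJ{{\mathcal J}}\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\E{{\mathbf E}}\def\bv{{\mathbf v}}
\def\Fp{\F_p}\def\Fpb{\overline{\F}_p}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\tr{\operatorname{tr}}
\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\mand{\qquad\mbox{and}\qquad}

\title{\bf Sato--Tate, cyclicity, and divisibility statistics for
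elliptic curves in boxes of square-root size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the curves $Y^2=X^3+aX+b$ with $1\le|a|\le A$ and
$1\le|b|\le B$ modulo a single prime $p$. We show that their
Frobenius angles, the cyclicity of their groups of points, and the
divisibility of the group orders by a given integer follow the
expected laws as soon as $AB\ge p^{1/2+\eps}$. The error terms save
a power of $p$ when $AB\max\{A,B\}\ge p^{1+\eps}$. Banks and
Shparlinski established these laws on average over $p\le x$ for
$AB\ge x^{1+\eps}$. For square boxes, their side length
$x^{1/2+\eps}$ is thus lowered to $x^{1/3+\eps}$ with error terms of
the same form, and to $x^{1/4+\eps}$ with weaker ones.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Given integers $a$ and $b$, let $\E_{a,b}$ be the curve
$$
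\E_{a,b}~:~Y^2=X^3+aX+b.
$$
Its reduction modulo a prime $p>3$ with $p\nmid 4a^3+27b^2$ is an
elliptic curve, and Hasse's theorem allows us to write
$$
p+1-\#\E_{a,b}(\Fp)=2\sqrt p\,\cos\psi_{a,b}(p),
\qquad 0<\psi_{a,b}(p)<\pi .
$$

Three basic statistics are known when $(a,b)$ runs through all
residues modulo a large prime $p$. By Birch~\cite{Birch}, the angle
lies in $[\alpha,\beta]\subseteq[0,\pi]$ with asymptotic frequency
$$
\mu_{\tt ST}(\alpha,\beta)=\frac2\pi\int_\alpha^\beta\sin^2\theta\,d\theta .
$$
By Vl\u{a}du\c{t}~\cite{Vlad}, the group $\E_{a,b}(\Fp)$ is cyclic
with frequency
$$
\vartheta_p=\prod_{q\,\mid\,p-1}\left(1-\frac1{q(q^2-1)}\right),
$$
where $q$ denotes a prime. By Howe~\cite{Howe}, its order is a
multiple of $m$ with frequency $\omega_p(m)$. Here, for
$\gcd(k,m)=1$, we define $\omega_k(m)$ as the proportion of matrices
$g$ with $\det(1-g)=0$ among those of determinant $k$ in
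$\GL_2(\Z/m\Z)$.

One would like to know how small a box $|a|\le A$, $|b|\le B$ already
displays these frequencies. Averages over such boxes and over primes
$p\le x$ go back to Fouvry and Murty~\cite{FoMu}; see
also~\cite{BaZh}. Banks and Shparlinski~\cite{BaSh} prove all three
laws on average over $p\le x$ when
\begin{equation}
\label{eq:BS}
x^\eps\le A,B\le x^{1-\eps}\mand AB\ge x^{1+\eps}.
\end{equation}
They save a power of $x$ in the Sato--Tate law and an arbitrary power
of $\log x$ in the other two. For a single prime they need
$AB\ge p^{1+\eps}$ and $\min\{A,B\}\ge p^{1/4+\eps}$.

For cyclicity, Akbary and Felix~\cite{AkFe} have replaced
$x^{1+\eps}$ by $x$ times a power of $\log x$. A bound of
Michel~\cite{Mich} gives the Sato--Tate law whenever one side of the
box exceeds $x^{1/2+\eps}$; see Shparlinski~\cite{Shp}. Neither
result applies to $A=B\le x^{1/2}$. Other thin families are treated
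in~\cite{BSSV,Xi}. At the opposite extreme, Thorner's effective
Sato--Tate theorem~\cite{Tho} applies to each curve without complex
multiplication in a box with $\log(AB)=o(\sqrt{\log x}\,)$. It saves
less than $\sqrt{\log x}$ and says nothing about a given prime.

\subsection{Our Results}

We work with the box
$$
\cB=\{(a,b)\in\Z^2~:~1\le|a|\le A,\ 1\le|b|\le B\},
$$
where $A$ and $B$ are positive integers. Let
$M^{\tt ST}_{\alpha,\beta}(A,B;p)$, $M^{\tt C}(A,B;p)$ and
$M^{\tt D}_m(A,B;p)$ count the pairs in $\cB$ with
$p\nmid4a^3+27b^2$ for which, respectively,
\begin{itemize}
\item $\alpha\le\psi_{a,b}(p)\le\beta$;
\item $\E_{a,b}(\Fp)$ is cyclic;
\item $m$ divides $\#\E_{a,b}(\Fp)$.
\end{itemize}
Their sums over $3<p\le x$ are written
$N^{\tt ST}_{\alpha,\beta}(A,B;x)$, $N^{\tt C}(A,B;x)$ and
$N^{\tt D}_m(A,B;x)$. The sums in~\cite{BaSh} also include the curves
with $ab=0$. They differ from ours by $O((A+B)\pi(x)+AB)$, which is
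negligible when $A,B\ge x^\eps$.

Our main results, Theorems~\ref{thm:power} and~\ref{thm:sqrt}, hold
for every prime. The first gives all three laws with a power saving
when
\begin{equation}
\label{eq:R1}
AB\max\{A,B\}\ge p^{1+\eps}.
\end{equation}
The second gives them with a logarithmic saving when
\begin{equation}
\label{eq:R2}
AB\ge p^{1/2+\eps},
\end{equation}
and in fact when $AB\ge p^{1/2}\exp((\log p)^{1/2+\eps})$. No further
condition on the sides is needed. Summation over $p$ then extends the
three average results of~\cite{BaSh} from~\eqref{eq:BS} to the
corresponding ranges; see Theorems~\ref{thm:NST}, \ref{thm:NC}
and~\ref{thm:ND}.

We do not obtain a power saving throughout~\eqref{eq:R2}. For the
Sato--Tate law, Theorem~\ref{thm:dil} gives one for all but
$O(p^\eps)$ dilates of the box.

\subsection{Our Method}

The argument of~\cite{BaSh} applies to arbitrary unions of
isomorphism classes. There are about $2p$ classes, so in that
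generality a box must contain $\gg p$ points. We use instead that our
three properties are determined by the action of Frobenius on torsion
points, which leads to sums of trace functions. From~\cite{BaSh} we
retain the scaling of $(a,b)$ and the use of the fourth moment of
character sums.

For~\eqref{eq:R1} we use the shift $n\mapsto n+uv$ of Vinogradov and
Karatsuba, as developed in~\cite{FrIw,FoMi,KMS}. The closest earlier
work is that of Fouvry, Kowalski, Michel and Sawin~\cite{FKMS}. Their
type~I bound for sheaves with non-solvable monodromy is nontrivial in
the range that corresponds to~\eqref{eq:R1}. As they point out, it
does not come with a polynomial dependence on the complexity of the
sheaf. It is therefore suited to equidistribution without a rate,
whereas a power saving requires symmetric powers of order
$p^\delta$, and cyclicity involves torsion of level up to $\sqrt p$.
Our Lemma~\ref{lem:2D} gives square-root cancellation in the relevant
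two-dimensional sums with a constant that is \emph{linear in the
rank}. It uses the idea of Xu~\cite{Xu}, also central to~\cite{FKMS},
of deducing pointwise bounds from moments. The additional point is
that our sums live on tame line arrangements of constant
combinatorial type, so that the exceptional parameters are known in
advance.

For~\eqref{eq:R2} we extract a small prime factor from $a$ or $b$, in
the manner of Bourgain, Sarnak and Ziegler~\cite{BSZ}, using
Ramar\'e's identity. Korolev and Shparlinski~\cite{KoSh} treat trace
functions on an interval of length $p^{1/2+\eps}$ by such a
factorisation followed by completion. Here both variables may be far
too short for completion. We merge them into one variable in $\Fp$
and take a high moment over the prime factor. This is Karatsuba's
method for double character sums, which is applied to trace functions
by Xi~\cite{Xi} and in the trilinear bound of~\cite{FKMS}. The order
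of our moment grows with $p$, so explicit constants are needed.

\subsection{Notation}

Implied constants may depend on $\eps$ and $K$ and on any parameter
shown as a subscript. Unless we say otherwise, they depend on nothing
else. The letters $p,q,\ell$ denote primes, $p>3$, and $L=\log p$. An
\emph{interval} is a set of consecutive integers. We write $\pi(x)$
for the prime counting function, and $\mu$ and $\varphi$ for the
functions of M\"obius and Euler.

\section{Preliminaries}

\subsection{Character sums and a sieve bound}

For an interval $\cI$ and a multiplicative character $\chi$ modulo
$p$, put $S_\cI(\chi)=\sum_{n\in\cI}\chi(n)$. Let $\chi_0$ be the
principal character. The following is~\cite[Theorem~2]{ACZ}.

\begin{lemma}
\label{lem:ACZ}
For every interval $\cI$ of length $N$,
$$
\frac1{p-1}\sum_{\chi\ne\chi_0}|S_\cI(\chi)|^4\ll N^2L^2 .
$$
\end{lemma}

We also need a standard sieve bound; see~\cite[Lemma~4.1]{KoSh}.

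\begin{lemma}
\label{lem:sieve}
If $N\ge z_1\ge z_0\ge2$, then $O(N\log z_0/\log z_1)$ positive
integers $n\le N$ have no prime factor in $(z_0,z_1]$.
\end{lemma}

H\"older's inequality is used as follows. Let $\nu$ and $G$ be
nonnegative functions on a finite set, with $\sum\nu\le H$ and
$\sum\nu^2\le\theta H^2$. Then, for every integer $k\ge1$,
\begin{equation}
\label{eq:Holder}
\sum\nu G\le\Bigl(\sum\nu\Bigr)^{1-1/k}
\Bigl(\sum\nu^2\sum G^{2k}\Bigr)^{1/(2k)}
\le H\Bigl(\theta\sum G^{2k}\Bigr)^{1/(2k)}.
\end{equation}

\subsection{Distribution of powers}

To treat $a$ and $b$ symmetrically, put
$$
\E^{(2)}(s,t)=\E_{s,t}\mand\E^{(3)}(s,t)=\E_{t,s}.
$$
Fix $e\in\{2,3\}$ and let $f=5-e$. Then
$\E^{(e)}(\lambda^es,\lambda^ft)$ is the quadratic twist of
$\E^{(e)}(s,t)$ by $\lambda\in\Fp^*$.

The group $\Fp^*$ is the union of at most three cosets
$\cK_c=c\,(\Fp^*)^e$, and we fix a representative $c$ of each. For
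$s\in\cK_c$ choose $\lambda(s)$ with $s=c\lambda(s)^e$, and put
$\xi(s)=\lambda(s)^{-f}$. Thus $\E^{(e)}(s,t)$ is the twist of
$\E^{(e)}(c,\xi(s)t)$ by $\lambda(s)$, and
\begin{equation}
\label{eq:xi}
\xi(s)^e=(c/s)^f\qquad(s\in\cK_c).
\end{equation}
In particular, $\xi$ takes each value at most three times on $\cK_c$.

\begin{lemma}
\label{lem:en1}
Let $\cI,\cJ$ be intervals of lengths $M,N$. The equation
$\xi(s_1)n_1=\xi(s_2)n_2$ in $\Fp^*$ has $O(M^2N^2/p+MNL^2)$
solutions with $n_i\in\cJ$, $s_i\in\cI$ and $s_i\bmod p\in\cK_c$.
\end{lemma}

\begin{proof}
By~\eqref{eq:xi}, each solution satisfies $n_1^es_2^f=n_2^es_1^f$ in
$\Fp^*$. Hence their number is at most
$$
\frac1{p-1}\sum_\chi|S_\cI(\chi^f)|^2|S_\cJ(\chi^e)|^2 .
$$
The characters with $\chi^6=\chi_0$ contribute $O(M^2N^2/p)$. For the
others, $\chi^e$ and $\chi^f$ are nonprincipal, and each determines
$\chi$ up to three possibilities. The Cauchy inequality and
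Lemma~\ref{lem:ACZ} bound their contribution by $O(MNL^2)$.
\end{proof}

\begin{lemma}
\label{lem:en2}
Let $\cM\subseteq\cK_c$ have at most $M$ elements, let $\cJ$ be an
interval of length $N$, and let $U\le N$ be a positive integer. The
system
$$
\xi(s_1)n_1=\xi(s_2)n_2,\qquad\xi(s_1)u_1=\xi(s_2)u_2
$$
in $\Fp^*$ has $O(MNU(1+MN^2/p^2)L^2)$ solutions with $s_i\in\cM$,
$n_i\in\cJ$ and $1\le u_i\le U$.
\end{lemma}

\begin{proof}
For $z\in\Fp^*$, let $R(z)$ count the pairs $s_1,s_2\in\cM$ with
$\xi(s_2)=z\xi(s_1)$, and let $R_\cJ(z)$ count the pairs
$n_1,n_2\in\cJ$ with $n_1=zn_2$ in $\Fp^*$. The number of solutions
is $\sum_zR(z)R_\cJ(z)R_{[1,U]}(z)$.

The mean value of $R_\cJ$ is $O(N^2/p)$. By Parseval's identity and
Lemma~\ref{lem:ACZ}, the squares of its deviations from the mean add
up to $O(N^2L^2)$. Since $R(z)\le3M$ and $\sum_zR(z)\le M^2$, we get
$$
\sum_zR(z)R_\cJ(z)^2\ll M^2N^4/p^2+MN^2L^2\ll MN^2(1+MN^2/p^2)L^2 .
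$$
The same holds for $[1,U]$ with $U$ in place of $N$. The Cauchy
inequality completes the proof.
\end{proof}

\subsection{Complete sums}

Let $n\ge0$ and $m\ge1$ with $p\nmid m$, and let $\rho$ be an
irreducible complex representation of $\GL_2(\Z/m\Z)$. For an
elliptic curve $\E$ over $\Fp$, let $\psi$ be its angle and $F_\E$ the
conjugacy class of its Frobenius endomorphism on the $m$-torsion
$\E[m]$. Put
$$
\tau(\E)=\frac{\sin((n+1)\psi)}{\sin\psi}\,\tr\rho(F_\E),
$$
and let $\tau$ vanish on singular curves. We call $\tau$ a \emph{test
function of degree} $d=(n+1)\dim\rho$ provided that $n\ge1$ or $\rho$
is nontrivial on $\SL_2(\Z/m\Z)$. In the latter case $\rho$ has no
nonzero vector fixed by this normal subgroup. Clearly $|\tau|\le d$.

A nontrivial quadratic twist replaces $\psi$ by $\pi-\psi$ and $F_\E$
by $-F_\E$, and $\rho(-1)=\pm1$. Therefore, for $s\in\cK_c$,
\begin{equation}
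\label{eq:twist}
\tau(\E^{(e)}(s,t))=\pm\Phi(\xi(s)t),\qquad\text{where}\quad
\Phi(t)=\tau(\E^{(e)}(c,t)),
\end{equation}
and the sign does not depend on $t$.

In this subsection $\tau$, $e$ and $c$ are given, and all final
bounds are uniform in them. The pencil $\E^{(e)}(c,t)$ is singular
exactly on a set $\Sigma=\{t\in\Fpb:t^e=\kappa\}$ with
$\kappa\in\Fp^*$.

\begin{lemma}
\label{lem:mon}
For every $m$ prime to $p$, the geometric fundamental group of
$\A^1\setminus\Sigma$ acts on the $m$-torsion of the pencil with
image $\SL_2(\Z/m\Z)$. For each $\sigma\in\Sigma$, this image is
generated by the conjugates of the inertia group at $\sigma$.
\end{lemma}

\begin{proof}
Assume $m\ge2$. The $j$-invariant of $\E_{a,b}$ satisfies
$j/(j-1728)=-4a^3/(27b^2)$, which on the pencil is a constant
multiple of $t^{-2}$ or $t^3$. So $\Fpb(t)/\Fpb(j)$ has prime degree
$e$ and is totally ramified at both $j=0$ and $j=1728$.

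By Igusa~\cite{Igusa}, the field of modular functions of level $m$ is
Galois over $\Fpb(j)$ with group $\SL_2(\Z/m\Z)/\{\pm1\}$, and its
ramification indices at $0$ and $1728$ are $3$ and $2$. It therefore
does not contain $t$, and so is linearly disjoint from $\Fpb(t)$.
Thus our image, which lies in $\SL_2(\Z/m\Z)$ by the Weil pairing,
maps onto $\SL_2(\Z/m\Z)/\{\pm1\}$. It contains one of
$\pm\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and
hence their square $-1$. This proves the first assertion.

At $\sigma$ the discriminant has a simple zero and $a\ne0$. By the
theory of the Tate curve, the image of inertia is generated by
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ in a
suitable basis. The conjugates of this matrix generate
$\SL_2(\Z/m\Z)$.
\end{proof}

Choose $\ell\nmid mp$ and identify $\overline\Q_\ell$ with $\C$. Take
the $n$th symmetric power of the first cohomology sheaf of the
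pencil, normalise it to weight zero, and tensor it with the sheaf
that the dual of $\rho$ attaches to the $m$-torsion. We obtain a
lisse sheaf $\cF$ of rank $d$ on $\A^1\setminus\Sigma$, pure of
weight zero, with trace function $\Phi$. Its dual $\cF^\vee$ has
trace function $\overline\Phi$. We keep the letter $\Phi$ for the
trace function over any finite extension $\F_r$ of $\Fp$, extended by
zero on $\Sigma$.

Over a discretely valued field of residue characteristic $p>3$, an
elliptic curve becomes semistable when a twelfth root of a
uniformiser is adjoined. Its torsion of order prime to $p$ is
therefore tamely ramified. Consequently, every tensor product of
pullbacks of $\cF$ and $\cF^\vee$ below is tame along every boundary
divisor.

\begin{lemma}
\label{lem:1D}
Let $\gamma_1,\ldots,\gamma_h\in\F_r[t]$ have degree one, and let
$\Phi_i\in\{\Phi,\overline\Phi\}$. If some point of
$\gamma_1^{-1}(\Sigma)$ lies in no $\gamma_i^{-1}(\Sigma)$ with
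$i\ge2$, then
$$
\Bigl|\sum_{t\in\F_r}\prod_{i=1}^h\Phi_i(\gamma_i(t))\Bigr|
\le3hd^hr^{1/2}.
$$
\end{lemma}

\begin{proof}
The summand is the trace function of a tensor product $\cG$ of rank
$d^h$ on the complement of $\bigcup_i\gamma_i^{-1}(\Sigma)$ in
$\A^1$. Consider the closed normal subgroup of the geometric
fundamental group generated by inertia at the given point. It acts
trivially on the factors with $i\ge2$. By Lemma~\ref{lem:mon} for the
levels $\ell^jm$, it acts on the first factor through the whole of
$\SL_2(\Z_\ell)\times\SL_2(\Z/m\Z)$. Since $\tau$ is a test function,
this action has no nonzero coinvariants. Hence $H^2_c(\cG)=0$.

Also $H^0_c(\cG)=0$, because the curve is affine. As $\cG$ is tame
and at most $3h$ points have been removed from $\A^1$, the
Euler--Poincar\'e formula gives $\dim H^1_c(\cG)\le3hd^h$. The result
follows from the trace formula and Deligne's
theorem~\cite[3.3.1]{Del}.
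\end{proof}

The next lemma is the main geometric input.

\begin{lemma}
\label{lem:2D}
Let $w_1,\ldots,w_h$ be integers in $[1,p^{1/2}]$, at least four of
which occur only once in this list, and let
$\Phi_i\in\{\Phi,\overline\Phi\}$. Then
$$
\sum_{t\in\Fp}\sum_{y\in\Fp^*}\prod_{i=1}^h\Phi_i(t+w_iy)\ll_hd^hp .
$$
\end{lemma}

\begin{proof}
Renumber so that $w_1,\ldots,w_g$ are the distinct values and the
first four occur only once. For $i\le g$, let $G_i$ be the product of
the $\Phi_j$ with $w_j=w_i$. It is the trace function of a tensor
product $\cG_i$ of copies of $\cF$ and $\cF^\vee$. For
$\bv\in\F_r^g$ put
$$
T_r(\bv)=\sum_{t\in\F_r}\sum_{y\in\F_r^*}\prod_{i=1}^gG_i(t+v_iy).
$$
We have to estimate $T_p(w_1,\ldots,w_g)$.

\smallskip\noindent\emph{Step 1: the mean square.} We have
$$
\sum_{\bv\in\F_r^g}|T_r(\bv)|^2=\sum_{t,y,t',y'}\prod_{i=1}^g
\sum_{v\in\F_r}G_i(t+vy)\overline{G_i(t'+vy')}.
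$$
An affine map is determined by its values at two points. So for each
$(t,y)$, at most six pairs $(t',y')$ satisfy
$(\Sigma-t)/y=(\Sigma-t')/y'$. For these we bound all inner sums
trivially. For the other pairs, Lemma~\ref{lem:1D} bounds each of the
first four inner sums by $O_d(r^{1/2})$. Hence
\begin{equation}
\label{eq:ms}
\sum_{\bv\in\F_r^g}|T_r(\bv)|^2\ll_{d,h}
r^2\cdot r^g+r^4\cdot r^2\cdot r^{g-4}\ll r^{g+2}.
\end{equation}

\noindent\emph{Step 2: the cohomology is lisse in $\bv$.} Let
$\cV\subseteq\A^g$ be the open set defined over $\Fp$ by
$$
v_i\ne v_j\mand(v_i-v_j)^2+(v_j-v_l)^2+(v_l-v_i)^2\ne0
$$
for all distinct $i,j,l$. It contains $(w_1,\ldots,w_g)$, since there
half the sum of squares is a positive integer less than $p$. Let
$\varpi:\cY\to\cV$ be the family whose fibre $\cY_\bv$ is the
complement, in the $(t,y)$-plane, of the line $y=0$ and the lines
$$
\Lambda_{i,\sigma}:\ t+v_iy=\sigma\qquad(1\le i\le g,\ \sigma\in\Sigma).
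$$
Let $\cG$ be the tensor product of the pullbacks of the $\cG_i$ under
$t+v_iy$. It is lisse of rank $d^h$ on $\cY$ and pure of weight zero.

Work over $\Fpb$ and add the line at infinity. We claim that the only
points on three or more lines are $(\sigma:0:1)$ and $(-v_i:1:0)$.
Indeed, these include all points where some $\Lambda_{i,\sigma}$
meets $y=0$, the line at infinity, or another line with the same $i$
or the same $\sigma$. Any further triple point is thus an affine
point with $y\ne0$ on lines $\Lambda_{i,\sigma}$,
$\Lambda_{j,\zeta\sigma}$, $\Lambda_{l,\zeta^2\sigma}$, where $e=3$,
the indices are distinct, and $\zeta$ is a primitive cube root of
unity. Adding their equations with weights $1,\zeta,\zeta^2$ gives
$v_i+\zeta v_j+\zeta^2v_l=0$. This linear form divides the above sum
of squares, so it does not vanish on $\cV$. The claim follows.

The listed points form disjoint sections of $\PP^2\times\cV$. Blowing
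them up exhibits $\cY$ as the complement of a relative normal
crossings divisor in a smooth proper scheme over $\cV$, and $\cG$ is
tame along this divisor. In this situation all the sheaves
$R^i\varpi_!\cG$ are lisse, by a theorem of Deligne;
see~\cite[Section~4.7]{Katz}.

\smallskip\noindent\emph{Step 3: Betti numbers.} Fix a geometric
point $\bv$ of $\cV$ and put $b_i=\dim H^i_c(\cY_\bv,\cG)$. As
$\cY_\bv$ is a smooth affine surface, $b_0=b_1=0$. Project $\cY_\bv$
to the $y$-line. For all but finitely many $y$ the points
$\sigma-v_iy$ are distinct. The proof of Lemma~\ref{lem:1D} then
shows that the fibre has $H^2_c=0$ and $\dim H^1_c\le3hd^h$. So the
second direct image with compact supports is punctual, and the first
has generic rank at most $3hd^h$. The Leray spectral sequence gives
$b_4=0$ and $b_3\le3hd^h$.

The Euler characteristic of a tame lisse sheaf is its rank times that
of the variety~\cite{Ill}. The complement of at most $3h+2$ lines in
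$\PP^2$ has Euler characteristic $O(h^2)$. Hence
$b_2-b_3\ll h^2d^h$, and so
\begin{equation}
\label{eq:betti}
b_2+b_3\ll_hd^h .
\end{equation}

\noindent\emph{Step 4: weights.} By~\cite[3.3.1 and 3.4.1]{Del}, the
lisse sheaf $R^i\varpi_!\cG$ is mixed of integral weights at most $i$
and has a weight filtration by lisse subsheaves. Let $\cH$ be the
quotient of weight three of $R^3\varpi_!\cG$, and $t_\cH$ its trace
function. The trace formula and~\eqref{eq:betti} give
\begin{equation}
\label{eq:TH}
T_r(\bv)=-t_\cH(\bv)+O_h(d^hr)\qquad(\bv\in\cV(\F_r)).
\end{equation}
Together with~\eqref{eq:ms}, this shows that
$\sum_{\bv\in\cV(\F_r)}|t_\cH(\bv)|^2\ll_{d,h}r^{g+2}$.

Suppose that $\cH\ne0$. The sheaf $\cH\otimes\cH^\vee$ is pure of
weight zero, has trace function $r^{-3}|t_\cH|^2$, and has nonzero
geometric coinvariants. Since $\cV$ is smooth and geometrically
connected, the trace formula and Deligne's theorem give, for
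$r=p^\nu$ and $\nu\to\infty$,
$$
\sum_{\bv\in\cV(\F_r)}|t_\cH(\bv)|^2
=r^{g+3}\bigl(z_1^\nu+\cdots+z_J^\nu+o(1)\bigr),
$$
where $J\ge1$ and all $|z_i|=1$. By Dirichlet's approximation
theorem, the power sum exceeds $1/2$ in modulus for infinitely many
$\nu$. This is a contradiction. Hence $\cH=0$, and~\eqref{eq:TH} with
$r=p$ is the desired bound.
\end{proof}

\begin{cor}
\label{cor:mom}
Let $k\ge1$. If $\cQ\subseteq\Fp^*$ consists of at most $V$ elements
with distinct $e$th powers, and $|\theta_v|\le1$, then
\begin{equation}
\label{eq:mom1}
\sum_{t\in\Fp}\Bigl|\sum_{v\in\cQ}\theta_v\Phi(vt)\Bigr|^{2k}
\le d^{2k}\bigl(k^{2k}V^kp+6kV^{2k}p^{1/2}\bigr).
\end{equation}
For every positive integer $V\le p^{1/2}$,
\begin{equation}
\label{eq:mom2}
\sum_{t\in\Fp}\sum_{y\in\Fp^*}\Bigl|\sum_{v=1}^V\Phi(t+vy)\Bigr|^{2k}
\ll_kd^{2k}\bigl(V^{k+1}p^2+V^{2k}p\bigr).
\end{equation}
\end{cor}

\begin{proof}
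Expand each power as a sum over $(v_1,\ldots,v_{2k})$.
In~\eqref{eq:mom1} the sets $v^{-1}\Sigma$ are pairwise disjoint, so
Lemma~\ref{lem:1D} applies if some value occurs exactly once. The
other tuples take at most $k$ values. There are at most $k^{2k}V^k$
of them, and we bound their contribution trivially.

In~\eqref{eq:mom2} we use Lemma~\ref{lem:2D} if four or more values
occur exactly once. The other tuples take at most
$\lfloor k+3/2\rfloor=k+1$ values, so there are $O_k(V^{k+1})$ of
them.
\end{proof}

\subsection{Sums over boxes}

In this subsection $e\in\{2,3\}$, and $\tau$ is any test function, of
degree $d$.

\begin{lemma}
\label{lem:add}
Let $0<\eps\le1/2$. Let $\cM\subseteq\Fp^*$ have $M$ elements, and
let $\cJ$ be an interval of length $N<p$. If $MN^2\ge p^{1+\eps}$,
then
$$
\sum_{s\in\cM}\Bigl|\sum_{n\in\cJ}\tau(\E^{(e)}(s,n))\Bigr|
\ll dMNp^{-\eps^2/24}.
$$
\end{lemma}

\begin{proof}
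Put
$$
k=\lceil5/\eps\rceil+1,\qquad V=\lfloor p^{1/(k-1)}\rfloor,\qquad
U=\lfloor N/V^2\rfloor .
$$
Then $k\le6/\eps$ and $p^{\eps/6}\ll V\le p^{\eps/5}$. As $M<p$, we
have $N\ge p^{\eps/2}$, so that $U\ge1$ and $N/U\le2V^2$.

Let $S$ be the contribution of the $s$ in one coset $\cK_c$. Shifting
$\cJ$ by $uv$, where $1\le u\le U$ and $1\le v\le V$, changes an
inner sum by $O(dN/V)$. Omitting the possible term with $p\mid n$
changes it by $O(d)$. Averaging over $u,v$ and
using~\eqref{eq:twist}, we obtain
$$
S\le\frac1{UV}\sum_{t,y\in\Fp^*}\nu(t,y)
\Bigl|\sum_{v=1}^V\Phi(t+vy)\Bigr|+O(dMN/V),
$$
where $\nu(t,y)$ counts the triples $(s,n,u)$ with $\xi(s)n=t$ and
$\xi(s)u=y$. We have $\sum\nu\le MNU$, and Lemma~\ref{lem:en2} gives
$$
\sum\nu^2\ll(MNU)^2\,\frac NU\left(\frac1{MN^2}+\frac1{p^2}\right)L^2
\ll(MNU)^2p^{-1-\eps/2}.
$$
Since $V^{k-1}\gg p$, the moment~\eqref{eq:mom2} is
$O(d^{2k}V^{2k}p)$. Now~\eqref{eq:Holder} yields
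$$
S\ll dMN\bigl(p^{-\eps/(4k)}+V^{-1}\bigr)\ll dMNp^{-\eps^2/24}.
$$
Adding over the cosets finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:mult}
Let $C\ge2$, let $p$ be large in terms of $C$, and suppose that
$\exp(L^{1/2})\le W\le p^{1/2}$. Put
\begin{equation}
\label{eq:par}
k=\left\lfloor\frac{\log W}{8C\log L}\right\rfloor,\qquad
z_0=L^Cp^{1/k},\qquad z_1=W^{1/4},
\end{equation}
and let $\cN$ be the set of nonzero integers with a prime factor in
$(z_0,z_1]$. For positive integers $M,N<p$ with $MN\ge Wp^{1/2}$,
$$
\sum_{1\le|s|\le M}\Bigl|\sum_{n\in\cN,\ |n|\le N}
\tau(\E^{(e)}(s,n))\Bigr|\ll dMNL^{1-C}.
$$
\end{lemma}

\begin{proof}
Note that $1\le k\le L$. We may fix the signs of $s$ and $n$ and the
coset $\cK_c$ containing $s$. Let $\cP$ be the set of primes in
$(z_0,z_1]$, and let $w(n)$ be the number of these that divide $n$.
We have $w(qn)=w(n)+1$ for $q\in\cP$ unless $q\mid n$. Hence, for any
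function $F$ with $|F|\le d$,
\begin{align*}
\sum_{\substack{1\le n\le N\\n\in\cN}}F(n)
&=\sum_{q\in\cP}\sum_{1\le n\le N/q}\frac{F(qn)}{w(qn)}\\
&=\sum_{n\ge1}\frac1{w(n)+1}\sum_{\substack{q\in\cP\\q\le N/n}}F(qn)
+O(dN/z_0).
\end{align*}
In view of~\eqref{eq:twist}, we apply this to
$F(n)=\Phi(\pm\xi(s)n)$. The error term is acceptable, as
$z_0\ge L^C$.

Divide $\cP$ into $O(L)$ sets $\cP_V=\cP\cap(V/2,V]$ with
$z_0<V\le z_1$. The contribution of $\cP_V$, summed over $s$, is at
most $\sum_{t\in\Fp}\nu(t)G(t)$, where
$$
G(t)=\max_X\Bigl|\sum_{q\in\cP_V,\ q\le X}\Phi(qt)\Bigr|
$$
and $\nu(t)$ counts the pairs $(s,n)$ with $1\le n\le2N/V$ and
$\pm\xi(s)n=t$. With $H=2MN/V$ we have $\sum\nu\le H$. By
Lemma~\ref{lem:en1} and the assumptions on $W$,
$$
\sum\nu^2\ll H^2/p+HL^2\ll H^2\,\frac{VL^2}{Wp^{1/2}}.
$$

As $V\le p^{1/8}$, the elements of $\cP_V$ have distinct $e$th powers
modulo $p$. The maximum defining $G$ involves at most $V$ nonempty
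sums, and $V^k\ge z_0^k\ge k^{2k}p$. Thus~\eqref{eq:mom1} gives
$$
\sum_{t\in\Fp}G(t)^{2k}\le7kd^{2k}V^{2k+1}p^{1/2}.
$$
Finally, $V^2\le W^{1/2}$ and $kL^2\le L^3\le W^{1/4}$.
By~\eqref{eq:Holder},
$$
\sum\nu G\ll dHV\left(\frac{kV^2L^2}{W}\right)^{1/(2k)}
\ll dMNW^{-1/(8k)}\le dMNL^{-C},
$$
with absolute implied constants. It remains to add over $V$.
\end{proof}

\subsection{Statistics of elliptic curves}

We now pass from test functions to the three statistics. For
cyclicity it matters that the hypothesis is linear in the degree.

\begin{lemma}
\label{lem:stat}
Let $\E_1,\ldots,\E_Z$ be elliptic curves over $\Fp$, with angles
$\psi_1,\ldots,\psi_Z$. Let $H\ge Z$ and $0<\Delta\le1$, and suppose
that $|\sum_i\tau(\E_i)|\le d\Delta H$ for every $d$ and every test
function $\tau$ of degree $d$. Then, uniformly for
$0\le\alpha<\beta\le\pi$ and $p\nmid m$,
\begin{align*}
\#\{i:\alpha\le\psi_i\le\beta\}
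&=\mu_{\tt ST}(\alpha,\beta)Z+O(\Delta^{1/2}H),\\
\#\{i:\E_i(\Fp)\text{ is cyclic}\}&=\vartheta_pZ+O(\Delta^{1/2}HL),\\
\#\{i:m\mid\#\E_i(\Fp)\}&=\omega_p(m)Z+O(m^2\Delta H).
\end{align*}
\end{lemma}

\begin{proof}
By Niederreiter's inequality~\cite[Lemma~3]{Nied}, in the
form~\cite[Lemma~3.1]{BSSV}, the error in the first formula is
\begin{equation}
\label{eq:Nied}
\ll\frac ZJ+\sum_{n=1}^J\frac1n
\Bigl|\sum_{i=1}^Z\frac{\sin((n+1)\psi_i)}{\sin\psi_i}\Bigr|
\end{equation}
for every integer $J\ge1$. We take $J=\lceil\Delta^{-1/2}\rceil$.

Next let $\Psi=\sum_\rho c_\rho\tr\rho$ be a class function on
$\Gamma=\GL_2(\Z/m\Z)$, and put
$\|\Psi\|=\sum_\rho|c_\rho|\dim\rho$. All $F_{\E_i}$ lie in the coset
of $\SL_2(\Z/m\Z)$ on which the determinant is $p$. On this coset
$\tr\rho$ is constant if $\rho$ is trivial on $\SL_2(\Z/m\Z)$, and
has mean zero otherwise. Hence, if $\Psi_p$ is the mean of $\Psi$ on
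the coset,
\begin{equation}
\label{eq:class}
\Bigl|\sum_i\Psi(F_{\E_i})-\Psi_pZ\Bigr|\le\|\Psi\|\Delta H .
\end{equation}
If $|\Psi|\le1$, the Cauchy inequality gives
$\|\Psi\|\le(\#\Gamma)^{1/2}\le m^2$. Since
$\#\E(\Fp)\equiv\det(1-F_\E)\pmod m$, the third formula follows.

The characteristic function of the identity has
$c_\rho=\dim\rho/\#\Gamma$ and therefore norm one, however large $m$
is. So, for squarefree $m\mid p-1$, the bound~\eqref{eq:class} gives
\begin{equation}
\label{eq:split}
\#\{i:\E_i[m]\subseteq\E_i(\Fp)\}=\frac Z{\gamma(m)}+O(\Delta H),
\end{equation}
where $\gamma(m)=\prod_{q\mid m}q(q^2-1)\gg m^3$. Let $n_i$ be the
product of the primes $q\mid p-1$ with $\E_i[q]\subseteq\E_i(\Fp)$.
By the Weil pairing, $\E_i(\Fp)$ is cyclic exactly when $n_i=1$.

Put $D=\Delta^{-1/2}$. Let $\cD$ be the set of squarefree divisors
$m>D$ of $p-1$ having a prime factor $q$ with $m/q\le D$, so that
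$\#\cD\ll DL$. If $q\mid n_i$, then pairing $m$ with $mq$ shows that
$$
\sum_{m\mid n_i,\ m\le D}\mu(m)
=\sum_{m\mid n_i/q,\ m\le D<mq}\mu(m).
$$
Thus the left side differs from the characteristic function of
$n_i=1$ by at most $\#\{m\in\cD:m\mid n_i\}$. Summing over $i$ and
using~\eqref{eq:split}, we find that the number of cyclic groups is
$$
Z\sum_{m\mid p-1}\frac{\mu(m)}{\gamma(m)}
+O\Bigl(DL\Delta H+Z\sum_{m>D}m^{-3}\Bigr)
=\vartheta_pZ+O(\Delta^{1/2}HL),
$$
as required.
\end{proof}

\section{Main Results}

\subsection{Distribution of curves modulo one prime}

For $X\ge1$, let $\cE(A,B,X;p)$ be the supremum of
$$
\left|\frac{M^{\tt ST}_{\alpha,\beta}(A,B;p)}{4AB}
-\mu_{\tt ST}(\alpha,\beta)\right|,\qquad
\left|\frac{M^{\tt C}(A,B;p)}{4AB}-\vartheta_p\right|
$$
and
$$
\left|\frac{M^{\tt D}_m(A,B;p)}{4AB}-\omega_p(m)\right|
$$
over $0\le\alpha<\beta\le\pi$ and $1\le m\le X$ with $p\nmid m$.

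Given one of $a$ and $b$, at most three residues of the other make
the curve singular modulo $p$. Hence, if $AB\ge p^{1/2}$, then
\begin{equation}
\label{eq:sing}
\#\{(a,b)\in\cB:p\mid4a^3+27b^2\}\ll ABp^{-1/4}.
\end{equation}

\begin{theorem}
\label{thm:power}
Let $0<\eps\le1/2$ and $\delta=\eps^2/50$. For every prime $p>3$ and
all positive integers $A,B$ with $AB\max\{A,B\}\ge p^{1+\eps}$,
$$
\cE(A,B,p^{\delta/2};p)\ll p^{-\delta},
$$
where the implied constant depends only on $\eps$.
\end{theorem}

\begin{proof}
We may assume that $p$ is large. Put $M=\min\{A,B\}$ and
$N=\max\{A,B\}$. For a suitable $e$, our curves are the
$\E^{(e)}(s,n)$ with $1\le|s|\le M$ and $1\le|n|\le N$. We claim that
every test function of degree $d$ satisfies
$$
\sum_{(a,b)\in\cB}\tau(\E_{a,b})\ll dABp^{-\eps^2/24}.
$$
If $N<p$, this is Lemma~\ref{lem:add} for each choice of signs. If
$N\ge p$, we cut the range of $n$ into intervals of lengths between
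$(p-1)/2$ and $p-1$. We apply the lemma to each interval and each $s$
prime to $p$, with $\cM=\{s\}$. The multiples $s$ of $p$ contribute
$O(dAB/p)$. This proves the claim.

Now apply Lemma~\ref{lem:stat} to the nonsingular curves in the box,
with $H=4AB$ and $\Delta\ll p^{-\eps^2/24}$. Both $\Delta^{1/2}L$ and
$p^\delta\Delta$ are $O(p^{-\delta})$, and the result follows
from~\eqref{eq:sing}.
\end{proof}

Taking $A=B=(p-1)/2$ and letting $p\to\infty$ in a residue class
modulo $m$ confirms that our $\omega_k(m)$ agrees with the explicit
density in~\cite{Howe,BaSh}, which likewise depends only on
$k\bmod m$.

\begin{theorem}
\label{thm:sqrt}
Let $K>0$ be fixed. Let $p>3$ be a prime, let $2\le W\le p^{1/2}$,
and put
$$
\eta=\frac{\log p\,\log\log p}{(\log W)^2}.
$$
For all positive integers $A,B$ with $AB\ge Wp^{1/2}$,
$$
\cE\bigl(A,B,(\log p)^K;p\bigr)\ll\eta .
$$
If also $\min\{A,B\}\ge W$, then $\eta$ may be replaced by $\eta^2$.
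The implied constants depend only on $K$.
\end{theorem}

\begin{proof}
Since $\cE\le1$, we may assume that $p$ is large and $\eta$ is small
in terms of $K$. In particular $W\ge\exp(L^{1/2})$. Note that
$\eta\ge L^{-1}$. If $\max\{A,B\}\ge p$, then Theorem~\ref{thm:power}
with $\eps=1/2$ gives a stronger bound. So let $A,B<p$.

Put $C=2K+7$ and use the notation of Lemma~\ref{lem:mult}.
By~\eqref{eq:par},
$$
\frac{\log z_0}{\log z_1}\ll
\frac1{\log W}\left(\log L+\frac{L\log L}{\log W}\right)\ll\eta,
$$
so that $z_0<z_1$. Let $\cB_0$ be the set of $(a,b)\in\cB$ with
$a\notin\cN$ and $b\notin\cN$. As $\max\{A,B\}\ge p^{1/4}\ge z_1$,
Lemma~\ref{lem:sieve} gives $\#\cB_0\ll\eta AB$. If
$\min\{A,B\}\ge W$, it applies to both coordinates and gives
$\#\cB_0\ll\eta^2AB$.

The set $\cB\setminus\cB_0$ consists of the pairs with $b\in\cN$ and
the pairs with $b\notin\cN$, $a\in\cN$. We apply Lemma~\ref{lem:mult}
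to the former with $e=2$ and to the latter with $e=3$. The absolute
values in that lemma allow us to drop the condition $b\notin\cN$.
Thus every test function of degree $d$ satisfies
$$
\sum_{(a,b)\in\cB\setminus\cB_0}\tau(\E_{a,b})\ll dABL^{-2K-6}.
$$
Apply Lemma~\ref{lem:stat} to the nonsingular curves in
$\cB\setminus\cB_0$, with $H=4AB$ and $\Delta\ll L^{-2K-6}$. For
$m\le L^K$, all three error terms are $O(ABL^{-2})$.
With~\eqref{eq:sing} we conclude that
$$
\cE(A,B,L^K;p)\ll L^{-2}+\frac{\#\cB_0}{AB},
$$
which gives both assertions.
\end{proof}

\subsection{Sato--Tate law on average}

In the rest of this section $0<\eps\le1/2$ and $K>0$ are fixed, and
$x$ is large. We consider the two ranges
\begin{equation}
\label{eq:X1}
AB\max\{A,B\}\ge x^{1+\eps}
\end{equation}
and
\begin{equation}
\label{eq:X2}
AB\ge x^{1/2+\eps},
\end{equation}
each of which contains~\eqref{eq:BS}. Put
$$
\cR=\begin{cases}
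(\log\log x/\log x)^2&\text{if }\min\{A,B\}\ge x^\eps,\\
\log\log x/\log x&\text{otherwise.}
\end{cases}
$$

\begin{theorem}
\label{thm:NST}
Uniformly for $0\le\alpha<\beta\le\pi$ and for $A,B$
satisfying~\eqref{eq:X1},
$$
N^{\tt ST}_{\alpha,\beta}(A,B;x)=
\Bigl(4\mu_{\tt ST}(\alpha,\beta)+O\bigl(x^{-\eps^2/50}\bigr)\Bigr)
AB\,\pi(x).
$$
Under~\eqref{eq:X2} the formula holds with the error term $O(\cR)$.
\end{theorem}

\begin{proof}
The primes $p\le x^{1/2}$ contribute $O(ABx^{1/2})$ to the sum and to
the main term. For $x^{1/2}<p\le x$, we use Theorem~\ref{thm:power}
under~\eqref{eq:X1}, together with
$\sum_{p\le x}p^{-\delta}\ll x^{-\delta}\pi(x)$. Under~\eqref{eq:X2}
we use Theorem~\ref{thm:sqrt} with $W=p^\eps$, for which
$\eta\ll\log\log x/\log x$.
\end{proof}

\subsection{Cyclicity on average}

Put
$$
\varTheta=\prod_q\left(1-\frac1{q(q-1)(q^2-1)}\right).
$$

\begin{theorem}
\label{thm:NC}
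Uniformly for $A,B$ satisfying~\eqref{eq:X1},
$$
N^{\tt C}(A,B;x)=\Bigl(4\varTheta+O\bigl((\log x)^{-K}\bigr)\Bigr)AB\,\pi(x).
$$
Under~\eqref{eq:X2} the formula holds with the error term $O(\cR)$.
\end{theorem}

\begin{proof}
As in the preceding proof, $N^{\tt C}(A,B;x)$ equals
$4AB\sum_{p\le x}\vartheta_p$ up to an admissible error. Moreover,
$$
\sum_{p\le x}\vartheta_p=\sum_{m\ge1}\frac{\mu(m)}{\gamma(m)}\,
\#\{p\le x:p\equiv1\ (\mathrm{mod}\ m)\}.
$$
We use the Siegel--Walfisz theorem for $m\le(\log x)^K$, and the
trivial bound $\pi(x)$ for larger $m$. Since $\gamma(m)\gg m^3$ for
squarefree $m$ and $\sum_m\mu(m)/(\gamma(m)\varphi(m))=\varTheta$,
the sum is $(\varTheta+O((\log x)^{-K}))\pi(x)$.
\end{proof}

\subsection{Divisibility on average}

Let $\Omega_m$ be the mean of $\omega_k(m)$ over the $\varphi(m)$
reduced residues $k$ modulo $m$.

\begin{theorem}
\label{thm:ND}
Uniformly for $m\le(\log x)^K$ and for $A,B$
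satisfying~\eqref{eq:X1},
$$
N^{\tt D}_m(A,B;x)=\Bigl(4\Omega_m+O\bigl((\log x)^{-K}\bigr)\Bigr)AB\,\pi(x).
$$
Under~\eqref{eq:X2} the formula holds with the error term $O(\cR)$.
\end{theorem}

\begin{proof}
For $x^{1/2}<p\le x$ we have $m\le(\log p)^{K+1}\le p^{\eps^2/100}$.
So Theorem~\ref{thm:power}, or Theorem~\ref{thm:sqrt} with $K+1$ in
place of $K$, replaces $N^{\tt D}_m(A,B;x)$ by
$4AB\sum_{x^{1/2}<p\le x}\omega_p(m)$ with an admissible error. As
$\omega_p(m)\in[0,1]$ depends only on $p\bmod m$, the Siegel--Walfisz
theorem shows that the last sum is
$(\Omega_m+O((\log x)^{-K}))\pi(x)$.
\end{proof}

\section{Dilated Boxes}

The logarithmic error in Theorem~\ref{thm:sqrt} comes from the pairs
without a suitable factor, such as those with $|a|$ and $|b|$ both
prime. We cannot estimate their contribution outside the
range~\eqref{eq:R1}. A power saving can, however, fail for only very
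few dilates of a given box.

\begin{theorem}
\label{thm:dil}
Let $0<\eps\le1/2$, $A,B<p$ and $AB\ge p^{1/2+\eps}$. For all but
$O(p^\eps)$ residues $v\in\Fp^*$ the following holds. Uniformly for
$0\le\alpha<\beta\le\pi$, the number of $(a,b)\in\cB$ such that
$\E_{a,vb}$ is nonsingular modulo $p$ with angle in $[\alpha,\beta]$
is
$$
\Bigl(4\mu_{\tt ST}(\alpha,\beta)+O\bigl(p^{-\eps^2/8}\bigr)\Bigr)AB .
$$
\end{theorem}

\begin{proof}
Let $p$ be large, $V=\lceil p^{\eps/2}\rceil$ and
$k=\lceil1/\eps\rceil\le3/(2\eps)$. For a test function $\tau$ of
degree $d$, put $S(v)=\sum_{(a,b)\in\cB}\tau(\E_{a,vb})$. Let
$\cQ\subseteq\Fp^*$ consist of $V$ elements with distinct squares,
and write $|S(v)|=\theta_vS(v)$ with $|\theta_v|=1$.

Take $e=2$, and fix the signs of $a,b$ and the coset of $a$.
By~\eqref{eq:twist}, the corresponding part of
$\sum_{v\in\cQ}\theta_vS(v)$ is at most
$$
\sum_{t\in\Fp}\nu(t)\Bigl|\sum_{v\in\cQ}\theta_v\Phi(vt)\Bigr|
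$$
in modulus, where $\nu(t)$ counts the pairs with $\xi(a)b=t$. By
Lemma~\ref{lem:en1}, $\sum\nu^2\ll(AB)^2p^{-1/2-\eps}L^2$. Since
$V^k\ge p^{1/2}$, the bounds~\eqref{eq:Holder} and~\eqref{eq:mom1}
give
$$
\sum_{v\in\cQ}|S(v)|\ll dABV(p^{-\eps}L^2)^{1/(2k)}
\le dABVp^{-\eps^2/3}L .
$$
Any $2V$ nonzero residues contain such a set $\cQ$. Hence
$|S(v)|>dABp^{-\eps^2/4}$ for fewer than $2V$ values of $v$.

Discard these values for each of the test functions
$\sin((n+1)\psi)/\sin\psi$ with
$1\le n\le J=\lceil p^{\eps^2/8}\rceil$. This removes at most
$2VJ\ll p^\eps$ residues. For the others the result follows
from~\eqref{eq:Nied} and from~\eqref{eq:sing}, whose proof applies
equally to the dilated box.
\end{proof}

\section{Further Applications}

The numbers $\vartheta_p$ are bounded below by a positive constant.
Theorem~\ref{thm:sqrt} therefore shows that, for every large prime
$p$, a positive proportion of the equations with
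$|a|,|b|\le p^{1/4+\eps}$ define curves with a cyclic group of
points. Likewise, their angles meet every fixed subinterval of
$[0,\pi]$ of positive length.

Curves of naive height at most $H$ correspond to $A\asymp H^{1/3}$
and $B\asymp H^{1/2}$. Here~\eqref{eq:BS} requires
$H\ge x^{6/5+\eps}$. Our results hold for each prime $p$ with a power
saving when $H\ge p^{3/4+\eps}$, and with a logarithmic saving when
$H\ge p^{3/5+\eps}$.

One expects all three laws to hold, with a power saving, for every
prime as soon as $A,B\ge p^\eps$. We do not prove this. Our method
stops at $AB=p^{1/2}$ because of the term $V^{2k}p^{1/2}$
in~\eqref{eq:mom1}. The same barrier is familiar from double sums of
multiplicative characters over arbitrary sets; see~\cite{Coc} for
recent progress on that problem by the polynomial method.

\end{document}
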